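# Energy measures without Clarkson's inequalities or the Markov property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasaya constructed energy measures for strongly local regular $p$-energy forms that satisfy the Markov property and Clarkson's inequalities. We prove that for $1<p<\infty$ neither Clarkson's inequalities nor the Markov inequality is needed. It suffices that the continuous compactly supported functions in the domain be stable under truncation, and the Markov property is then a consequence. For $p=1$ this is false, and we give a necessary and sufficient condition instead. Both results follow from a characterization of the even convex functionals, not necessarily homogeneous, that admit energy measures.

## 1. Introduction

Let $X$ be a locally compact separable metric space, $\mathfrak m$ a Radon measure with full support, and $1\le p<\infty$. A *$p$-energy form* is a functional $\mathcal E$ on a linear subspace $\mathcal F\subset L^p(\mathfrak m)$ such that $\mathcal E^{1/p}$ is a seminorm. Put $\mathcal C=\mathcal F\cap C_c(X)$ and $\|f\|_{\mathcal F}=(\mathcal E(f)+\|f\|_{L^p}^p)^{1/p}$.

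### Known results

Consider the following conditions.

- **(E1)** $(\mathcal F,\|\cdot\|_{\mathcal F})$ is complete.
- **(E2)** If $f\in\mathcal C$, then $f^+\wedge1\in\mathcal C$ and $\mathcal E(f^+\wedge1)\le\mathcal E(f)$.
- **(E3)** $\mathcal E(f+g)=\mathcal E(f)+\mathcal E(g)$ if $f,g\in\mathcal C$ and $g$ is constant on a neighbourhood of $\operatorname{supp}f$.
- **(E4)** $\mathcal C$ is dense in $\mathcal F$ and uniformly dense in $C_c(X)$.
- **(E5)** Clarkson's inequalities hold on $\mathcal F$. For $1<p\le2$ they read
$$2\big(\mathcal E(f)^{\frac1{p-1}}+\mathcal E(g)^{\frac1{p-1}}\big)^{p-1}\le\mathcal E(f+g)+\mathcal E(f-g)\le2\big(\mathcal E(f)+\mathcal E(g)\big),$$
and for $p\ge2$ both are reversed.

**Theorem (Sasaya [S, Theorem 2.4]).** *If $p>1$ and (E1)–(E5) hold, there is a unique family $(\mu_f)_{f\in\mathcal F}$ of Radon measures such that, for every Borel set $A$:*

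- **(M1)** $\mu_f(X)=\mathcal E(f)$;
- **(M2)** $\mu_f(A)=\mu_g(A)$ *if $f,g\in\mathcal C$ and $f-g$ is constant on $A$;*
- **(M3)** $f\mapsto\mu_f(A)^{1/p}$ *is a seminorm;*
- **(M4)** $f\mapsto\mu_f(A)$ *satisfies Clarkson's inequalities.*

*Put $\mu_{f;g}=\frac1p\frac d{dt}\mu_{f+tg}|_{t=0}$. For $f,g,h\in\mathcal C$ and piecewise $C^1$ functions $\varphi,\psi$ vanishing at $0$:*

- **(M5)** $\mu_{\varphi(f);\psi(g)}=\operatorname{sgn}(\varphi'(f))\,|\varphi'(f)|^{p-1}\psi'(g)\,\mu_{f;g}$;
- **(M6)** $\mu_{f;gh}=g\,\mu_{f;h}+h\,\mu_{f;g}$.

To my knowledge this is still the most general existence theorem. It is used in this form in recent work such as [BPY, Y]. Without (E5), [S, Theorem 3.1] gives uniqueness but not existence. Other constructions use extra structure, such as a quadratic form [LJ] or self-similarity [KS].

The $p$-Dirichlet spaces of Eriksson-Bique and Murugan [EM, E] do not require (E5), but their energy measures are part of the data. Brigati and Dello Schiavo [BD] characterize locality for nonlinear functionals that are assumed to be Markovian.

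### New results

We delete (E5) and weaken (E2) to a condition on the domain alone:

- **(E2°)** If $f\in\mathcal C$, then $f^+\wedge1\in\mathcal C$.

**Theorem A.** *Assume (E1), (E2°), (E3) and (E4).*

1. *If $p>1$, there is a unique family of Radon measures satisfying (M1)–(M3).*
2. *If $p=1$, such a family exists if and only if $\mathcal E(|f|)\le\mathcal E(f)$ for all $f\in\mathcal C$, and it is then unique. This condition is automatic if $\mathcal F$ is separable. It does not follow from (E1)–(E4).*

No reflexivity, lower semicontinuity or differentiability is assumed.

**Theorem B.** *Under the hypotheses of Theorem A, let $(\mu_f)$ satisfy (M1)–(M3).*

1. *Let $u=(u_1,\dots,u_d)\in\mathcal C^d$ and $\nu=\sum_i\mu_{u_i}$. There is a Borel field of seminorms $|\cdot|_x$ on $\mathbb R^d$ such that every $\Phi\in C^1(\mathbb R^d)$ with $\Phi(0)=0$ satisfies $\Phi(u)\in\mathcal C$ and*
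$$d\mu_{\Phi(u)}(x)=|\nabla\Phi(u(x))|_x^p\,d\nu(x).$$
2. *Each $f\in\mathcal F$ has a Borel version $\tilde f$, equal to $f$ if $f\in\mathcal C$, such that $\tilde f_*\mu_f$ is absolutely continuous. For every Lipschitz $\varphi$ with $\varphi(0)=0$, we have $\varphi(f)\in\mathcal F$ and $\mu_{\varphi(f)}=|\varphi'(\tilde f)|^p\mu_f$. In particular, (E2) holds.*
3. *If $f\in\mathcal F$ is $\mathfrak m$-a.e. constant on an open set $U$, then $\mu_f(U)=0$. In particular, $\mathcal E(1)=0$ whenever $1\in\mathcal F$.*
4. *Let $p>1$. Each Clarkson inequality that holds for $\mathcal E$ holds for every functional $f\mapsto\mu_f(A)$.*
5. *Let $p>1$. If $t\mapsto\mathcal E(f+tg)$ is differentiable for all $f,g\in\mathcal C$, then (M5) and (M6) hold. This hypothesis follows from (E5).*

Theorems A and B therefore contain Sasaya's theorem. The hypothesis in B(5) is needed even to define $\mu_{f;g}$. Part B(3) answers the question in the footnote at the end of [S, Section 4].

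**Corollary C.** *Let $p>1$. A $p$-energy form is the energy of a regular local $p$-Dirichlet space if and only if it satisfies (E1), (E2°), (E3), (E4) and its extension by $+\infty$ is lower semicontinuous on $L^p(\mathfrak m)$. The measures of that space are determined by the form.*

The construction does not use homogeneity. A *core* is a uniformly dense linear subspace $\mathcal C\subset C_c(X)$ satisfying (E2°), and $\mathcal C_+$ denotes its nonnegative elements. A *convex energy* is an even convex functional $\mathcal E:\mathcal C\to[0,\infty)$ with $\mathcal E(0)=0$. Its Luxemburg seminorm is
$$\|f\|=\inf\{s>0:\mathcal E(f/s)\le1\}.$$
Call $\mathcal E$ *closable* if $\|v_n\|\to0$ for every $\|\cdot\|$-Cauchy sequence that is supported in a fixed compact set and tends to $0$ uniformly. *Energy measures* for $\mathcal E$ are finite Borel measures $(\mu_f)_{f\in\mathcal C}$ satisfying (M1), (M2) and $\mu_{-f}=\mu_f$.

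**Theorem D.** *Let $\mathcal E$ be a convex energy on a core.*

1. *$\mathcal E$ has energy measures if and only if it satisfies (E3) and*
$$\lim_{\varepsilon\downarrow0}\mathcal E(f\wedge\varepsilon)=0\qquad(f\in\mathcal C_+).\tag{T}$$
*The measures are then unique, and $f\mapsto\mu_f(A)$ is convex for every Borel set $A$.*
2. *If $\mathcal E$ is closable and satisfies (E3), then each of the following implies (T):*
   - **(a)** $\mathcal E(tf)=o(t)$ *as $t\downarrow0$, for every $f\in\mathcal C$;*
   - **(b)** $\mathcal E(|f|)\le\mathcal E(f)$ *for every $f\in\mathcal C$;*
   - **(c)** $(\mathcal C,\|\cdot\|)$ *is separable.*

**Methods and credit.** The cut-off sawtooth functions in Section 4, and their use for uniqueness, come from [S, Section 3], which extends Le Jan's domination principle [LJ]. We also use De Giorgi's slicing argument and the null-set argument of Bouleau and Hirsch [BH]. The main new steps are Lemma 3, which replaces both uniform convexity and the Markov inequality, and the derivation of (M2) from a count of total masses in Section 4.3.

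## 2. Preliminaries

In Sections 2–4, $\mathcal E$ is a convex energy on a core $\mathcal C$. All finite Borel measures on $X$ are Radon.

By scaling and boundedness, $f^+\wedge a$, $f^+$ and $(f-a)^+$ belong to $\mathcal C$ for $f\in\mathcal C$ and $a\ge0$. We use three consequences.

**(C1) Cutoffs.** If $K\subset U$ with $K$ compact and $U$ open, there is $\chi\in\mathcal C$ with $0\le\chi\le1$, $\chi=1$ near $K$, and $\operatorname{supp}\chi\subset U$. To see this, take $\psi\in C_c(U)$ equal to $1$ on $K$, choose $v\in\mathcal C$ with $\|v-\psi\|_\infty<1/3$, and put $\chi=(3v-1)^+\wedge1$.

**(C2) Lattice operations.** The space $\mathcal C+\mathbb R$ is a vector lattice, since $(f+a)^+=f+a+(-f-a)^+$. Its compactly supported elements belong to $\mathcal C$. This is clear if $X$ is noncompact, and if $X$ is compact then $1\in\mathcal C$ by (C1).

**(C3) Approximation of sets.** Let $\lambda$ be a finite Borel measure and $A$ a Borel subset of an open set $W$. There are $k_j\in\mathcal C_+$ supported in $W$ with $\lambda(A\triangle\{k_j>0\})\to0$. This follows from (C1) and the regularity of $\lambda$.

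For $t\ge2$, write $u+v=(1-\frac2t)u+\frac1t(2u)+\frac1t(tv)$. Convexity gives
$$\mathcal E(u\pm v)\le\mathcal E(u)+t^{-1}\big(\mathcal E(2u)+\mathcal E(tv)\big).\tag{2.1}$$
We have $\|v_n\|\to0$ if and only if $\mathcal E(tv_n)\to0$ for all $t>0$. By (2.1) and $2\mathcal E(u)\le\mathcal E(u+v)+\mathcal E(u-v)$, each functional $\mathcal E(t\,\cdot)$ is $\|\cdot\|$-continuous and bounded along Cauchy sequences.

A *step function* on $\mathbb R$ has finitely many jumps, and we ignore its values at the jumps. For fixed $f\in\mathcal C$ and a step function $h$, put
$$Ph(x)=\int_0^{f(x)}h(s)\,ds.$$
Then $Ph\in\mathcal C$, $\operatorname{supp}Ph\subset\operatorname{supp}f$, and $P1=f$. Call step functions $h_1,\dots,h_n$ *separated* if they are supported in pairwise disjoint closed intervals, possibly unbounded.

**Lemma 1.** *Assume (E3). If $h_1,\dots,h_n$ are separated, then $\mathcal E(\sum_iPh_i)=\sum_i\mathcal E(Ph_i)$.*

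*Proof.* By induction, it suffices to treat $h_1$ supported in $(-\infty,a]$ and $h_2$ supported in $[b,\infty)$, with $a<b$. Shrinking the gap, we may assume $0\notin[a,b]$. If $a>0$, then $Ph_2$ is supported in $\{f\ge b\}$ and $Ph_1$ is constant on $\{f>a\}$, so (E3) applies. The case $b<0$ is symmetric. ∎

**Lemma 2.** *Assume (E3) and let $s\in\mathbb R$. Suppose there are step functions $w_k$ with $\|Pw_k\|\to0$, each vanishing on $(-\infty,s)$ and equal to $1$ on some interval $(s,s+\delta_k)$, $\delta_k>0$. Then every step function $h$ satisfies*
$$\mathcal E(Ph)=\mathcal E\big(P(h1_{(-\infty,s)})\big)+\mathcal E\big(P(h1_{(s,\infty)})\big).\tag{2.2}$$
*The same holds with the two sides of $s$ interchanged in the hypothesis.*

*Proof.* The functions $h1_{(-\infty,s)}$ and $h1_{(s,\infty)}-h(s+)w_k$ are separated. Apply Lemma 1 and let $k\to\infty$. ∎

## 3. Proof of Theorem D(2)

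Assume (E3) and fix $f\in\mathcal C$. A *plateau* in a bounded nonempty open interval $J$ is a step function $0\le b\le1$ that has compact support in $J$ and equals $1$ on some nonempty open interval.

**Lemma 3.** *Under (a), (b) or (c), every such $J$ contains plateaus $b$ with $\|Pb\|$ arbitrarily small.*

*Proof.* Put
$$\gamma(J)=\inf\{\mathcal E(Pb):b\text{ is a plateau in }J\}.$$
This is finite and nonincreasing in $J$. The hypotheses also hold for each $\mathcal E(t\,\cdot)$, so it suffices to prove $\gamma(J)=0$.

*Case (a).* Choose $n$ distinct points $c_j\in J$. Choose $\rho>0$ so that the intervals $J_j=(c_j-\rho,c_j+\rho)$ have disjoint closures in $J$, and so that $\rho$ is a continuity point of each monotone function $\sigma\mapsto\gamma((c_j-\sigma,c_j+\sigma))$. Then $\mathcal E(Pb)\ge\gamma(J_j)$ also for plateaus supported in the closure $\overline{J_j}$. Put
$$G=\sum_j\gamma(J_j),\qquad r=1-\sum_j1_{J_j}.$$

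Let $b_j$ be any plateau in $J_j$, and let $0<t<1$. The functions $b_j'=(1-t)b_j+t1_{J_j}$ are separated plateaus supported in $\overline{J_j}$, and
$$\sum_jb_j'=(1-t)\Big(\sum_jb_j-\frac t{1-t}\,r\Big)+t\cdot1.$$
The $b_j$ and the $n+1$ interval pieces of $r$ together form a separated family. Lemma 1 and convexity therefore give
$$G\le\mathcal E\Big(\sum_jPb_j'\Big)\le(1-t)\Big(\sum_j\mathcal E(Pb_j)+\mathcal E\Big(\frac t{1-t}Pr\Big)\Big)+t\,\mathcal E(f).$$
The function $r$ does not depend on the $b_j$. Taking the infimum over the $b_j$ and rearranging, we get
$$G\le\frac{1-t}t\,\mathcal E\Big(\frac t{1-t}Pr\Big)+\mathcal E(f).$$
Let $t\downarrow0$ and use (a). This gives $n\gamma(J)\le G\le\mathcal E(f)$. Since $n$ is arbitrary, $\gamma(J)=0$.

*Case (b).* Let $g\in\mathcal C$ and $a\in\mathbb R$, and take a cutoff $\chi$ equal to $1$ near $\operatorname{supp}g$. Then
$$|g-a\chi|=(|g-a|-|a|)+|a|\chi.$$
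Apply (b) to $g-a\chi$, use (E3) on both sides, and cancel $\mathcal E(a\chi)$. This gives $\mathcal E(|g-a|-|a|)\le\mathcal E(g)$. So, modulo additive constants, the operation $g\mapsto|g-a|$ does not increase energy. By convexity, neither does $g\mapsto g\vee a$.

Let $I=(c-3\delta,c+3\delta)$, with left and right thirds $I'$ and $I''$. Modulo constants, $P1_I$ equals $g=(f\vee(c-3\delta))\wedge(c+3\delta)$, and $P(1_{I''}-1_{I'})$ equals $|g-c|\vee\delta$. By Lemma 1,
$$\mathcal E(P1_{I'})+\mathcal E(P1_{I''})\le\mathcal E(P1_I).$$
One of these thirds has at most half the energy of $I$. Starting with $\overline I\subset J$ and iterating gives $\gamma(J)=0$.

*Case (c).* The family $(P1_{(-\infty,s)})_{s\in J}$ has an uncountable index set and lies in a separable space. Hence there are $s<s'$ in $J$ with $\|P1_{(s,s')}\|$ arbitrarily small. ∎

Now assume also that $\mathcal E$ is closable, and fix $s\in\mathbb R$. For $k\ge1$, choose a plateau $b_k$ in $(s+2^{-k-1},s+2^{-k})$ with $\|Pb_k\|\le2^{-k}$, and a point $c_k$ near which $b_k=1$. Define
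$$w_k=(1-b_k)1_{(s,c_k)},\qquad h_k=(1-b_k-b_{k+1})1_{(c_{k+1},c_k)}.$$
Then $w_k-w_{k+1}=h_k+b_{k+1}$, and $h_1,\dots,h_{k-1},w_k$ are separated. For $t>0$, Lemma 1 gives
$$\sum_{i<k}\mathcal E(tPh_i)+\mathcal E(tPw_k)=\mathcal E\Big(tPw_1-t\sum_{i=2}^kPb_i\Big).$$
The argument on the right is Cauchy in $k$, so the right side is bounded. Thus $\sum_i\mathcal E(tPh_i)<\infty$ for every $t>0$.

By Lemma 1 again, the partial sums of $\sum_iPh_i$ are Cauchy. Hence $(Pw_k)$ is Cauchy. Since $|Pw_k|\le2^{-k}1_{\operatorname{supp}f}$, closability gives $\|Pw_k\|\to0$. By Lemma 2, (2.2) holds at every $s$.

Finally, let $f\ge0$ and take the functions $w_k$ constructed at $s=0$. For $0<\varepsilon<2^{-k-1}$, split $w_k$ at $\varepsilon$ using (2.2). We obtain
$$\mathcal E(f\wedge\varepsilon)=\mathcal E(P1_{(0,\varepsilon)})\le\mathcal E(Pw_k).$$
This proves (T). ∎

## 4. Proof of Theorem D(1)

Suppose energy measures exist. Splitting $X$ into $\operatorname{supp}f$ and its complement gives (E3). For $f\ge0$, (M1) and (M2) give $\mathcal E(f\wedge\varepsilon)=\mu_f(0<f<\varepsilon)$, which implies (T).

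For the converse, assume (E3) and (T).

### 4.1 Folding

For $s\ge0$ we have $P1_{(s,s+\varepsilon)}=(f-s)^+\wedge\varepsilon$. For $s<0$ we have $P1_{(s-\varepsilon,s)}=-((s-f)^+\wedge\varepsilon)$. These tend to $0$ in $\|\cdot\|$ by (T), applied to all positive multiples of the relevant function. So (2.2) holds at every $s$. Since $\mathcal E$ is even, it follows that $\mathcal E(Ph)$ depends only on $|h|$.

Put $T_nf=\operatorname{dist}(f,2^{-n}\mathbb Z)$. As $f$ is bounded, $T_nf=Ph$ for a step function with $|h|=1$. Hence
$$\mathcal E(tT_nf)=\mathcal E(t|f|)=\mathcal E(tf)\qquad(t>0).$$
The functions $u\vee v$ and $u\wedge v$ equal $\frac12(u+v)\pm\frac12|u-v|$. Consequently, for $\tau\ge2$,
$$\mathcal E(u\vee v),\ \mathcal E(u\wedge v)\le\tfrac12\big(\mathcal E(u+v)+\mathcal E(u-v)\big)\le\mathcal E(u)+\tau^{-1}\big(\mathcal E(2u)+\mathcal E(\tau v)\big).\tag{4.1}$$

### 4.2 Construction of the measure

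Fix once and for all a free ultrafilter $\omega$ on $\mathbb N$. For fixed $f\in\mathcal C$, define
$$e_t(g)=\lim_{n\to\omega}\mathcal E\big(t(T_nf\wedge g)\big)\qquad(g\in\mathcal C_+,\ t>0).$$
These numbers are finite by (4.1). They have the following properties.

1. $e_t(g\wedge\delta)=e_t(g)$ for $\delta>0$.
2. If $g\le h$, then $e_t(g)\le e_t(h)$.
3. $e_t(g)\le\mathcal E(tf)$, with equality if $g\ge|f|$.
4. If $g$ and $h$ have disjoint supports, then $e_t(g+h)=e_t(g)+e_t(h)$.
5. $e_1(g\vee h)\le e_1(g)+t^{-1}\big(\mathcal E(2f)+e_t(h)\big)$ for $t\ge2$.

Property 1 holds because $T_nf\le2^{-n}$. For property 2, write $T_nf\wedge g=(T_nf\wedge h)\wedge(g\wedge2^{-n})$. By (4.1) and (T), $e_t(g)\le e_t(h)+\tau^{-1}e_{2t}(h)$, and we let $\tau\to\infty$. Property 3 follows from $T_nf\le|f|$ and property 2. Property 4 follows from (E3). Property 5 follows from distributivity, (4.1) and property 3.

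For open $U$, put
$$\alpha(U)=\sup\{e_1(g):g\in\mathcal C_+,\ \operatorname{supp}g\subset U\}.$$
We use the De Giorgi–Letta criterion [AFP, Theorem 1.53]. It says that an increasing function $\alpha$ on the open sets of a metric space, with $\alpha(\emptyset)=0$, extends to a Borel measure if it is subadditive, is superadditive on disjoint sets, and satisfies $\alpha(U)=\sup_{V\Subset U}\alpha(V)$. Here only subadditivity needs proof.

Let $g\in\mathcal C_+$ have support $K\subset U\cup V$. Take a cutoff $\chi$ supported in $V$ and equal to $1$ on $K\setminus U$. For an interval $[c-3\delta,c+3\delta]\subset(0,1)$ with $\delta>0$, put
$$g_1=g\wedge(c-\delta-\chi)^+,\qquad g_2=g\wedge(\chi-c-\delta)^+,\qquad h=(3\delta-|\chi-c|)^+.$$
These functions belong to $\mathcal C_+$ by (C2). The supports of $g_1$ and $g_2$ are disjoint and lie in $U$ and $V$ respectively. Also $(g_1+g_2)\vee h\ge g\wedge\delta$. Therefore
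$$e_1(g)\le\alpha(U)+\alpha(V)+t^{-1}\big(\mathcal E(2f)+e_t(h)\big).$$
Any $M$ disjoint such intervals give $M$ functions $h$ with disjoint supports. By properties 3 and 4, one of them satisfies $e_t(h)\le\mathcal E(tf)/M$. Letting $M\to\infty$ and then $t\to\infty$ proves subadditivity.

Let $\mu_f$ be the resulting Borel measure. Property 3 gives (M1), and clearly $\mu_{-f}=\mu_f$.

### 4.3 Locality

Below, "$\mu=\mu'$ on $A$" means equality on all Borel subsets of $A$.

*Step 1. If $f-g$ is a dyadic rational constant on an open set $U$, then $\mu_f=\mu_g$ on $U$.*

Indeed, $T_nf=T_ng$ on $U$ for large $n$. So the two measures agree on all open subsets of $U$.

*Step 2. $\mu_f(f=g)=\mu_g(f=g)$.*

Put $h=g-f$ and, for $\varepsilon=2^{-j}$,
$$g_\varepsilon=g-(h^+\wedge\varepsilon)+((-h)^+\wedge\varepsilon).$$
Then $g_\varepsilon=f$ on $\{|h|<\varepsilon\}$ and $g_\varepsilon=g\mp\varepsilon$ on $\{\pm h>\varepsilon\}$. By Step 1 and (M1),
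$$\mathcal E(g_\varepsilon)\ge\mu_f(|h|<\varepsilon)+\mu_g(|h|>\varepsilon).$$
By (T), $\mathcal E(g_\varepsilon)\to\mathcal E(g)=\mu_g(X)$. Hence $\mu_g(h=0)\ge\mu_f(h=0)$. Symmetry gives equality.

*Step 3. $\mu_f=\mu_g$ on $\{f=g\}$.*

Keep $h=g-f$. For $k\in\mathcal C_+$, put $w=f+2|h|+k$. Then
$$\{w=f\}=\{w=g\}=\{h=0\}\cap\{k=0\}.$$
By Step 2, applied twice, $\mu_f$ and $\mu_g$ give this set the same mass. Subtracting from Step 2, they also give $\{h=0\}\cap\{k>0\}$ the same mass. Now apply (C3).

*Step 4. Arbitrary constants.*

Suppose $g-f=c\ne0$ on $A$. Then $A$ is relatively compact. Choose a cutoff $\chi$ equal to $1$ on an open set $W\supset A$. Choose positive numbers $c_j\downarrow0$ with $c_j-c$ dyadic rational. For $k\in\mathcal C_+$ supported in $W$, Steps 1 and 3 give
$$\mathcal E\big(f+(k\wedge c_j)\big)=\mu_f(k=0)+\mu_{f+k}(0<k\le c_j)+\mu_{f+c\chi}(k>c_j).$$
Letting $j\to\infty$ and using (T), we obtain $\mu_f(k>0)=\mu_{f+c\chi}(k>0)$. By (C3), $\mu_f=\mu_{f+c\chi}$ on $W$. By Step 3, $\mu_{f+c\chi}=\mu_g$ on $A$. This proves (M2).

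### 4.4 Uniqueness and convexity

**Lemma 4.** *Let $(\mu_f)$ be any family of energy measures. Let $f,g\in\mathcal C$ and $k\in\mathcal C_+$. Put $U=\{k>0\}$, $f_n=T_nf\wedge k$ and $g_n=T_ng\wedge k$. Then*
$$\mathcal E(f_n)\to\mu_f(U),\tag{4.2}$$
$$\mathcal E(g+f_n)+\mathcal E(g-f_n)-2\mathcal E(g)\to(\mu_{g+f}+\mu_{g-f}-2\mu_g)(U),\tag{4.3}$$
$$\mathcal E(g_n+f_n)+\mathcal E(g_n-f_n)\to(\mu_{g+f}+\mu_{g-f})(U).\tag{4.4}$$

*Proof.* Let $S_n=\{0<k<2^{-n}\}$. Outside $U$ we have $f_n=g_n=0$.

The set $U\setminus S_n$ splits into finitely many Borel pieces on which $f_n=\pm f+\text{const}$ and $g_n=\pm g+\text{const}$. By (M2) and evenness, each piece contributes equally to the two sides of each assertion.

The set $S_n$ has a similar partition, with the extra possibilities $f_n=k$ and $g_n=k$. Its contribution to each term is therefore at most $\lambda(S_n)$, where $\lambda$ is the sum of the measures $\mu_{af+bg+ck}$ over $a,b,c\in\{0,\pm1,\pm2\}$. This tends to $0$ because $S_n\downarrow\emptyset$. ∎

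Formula (4.2) and (C3) prove uniqueness.

The left side of (4.3) is nonnegative. By (C3), $2\mu_g\le\mu_{g+f}+\mu_{g-f}$. Thus $f\mapsto\mu_f(A)$ is midpoint convex. It is at most $\mathcal E$, so it is bounded above on line segments. Hence it is convex. Theorem D is proved. ∎

## 5. Proofs of Theorems A and B

Write $N=\mathcal E^{1/p}$.

### Proof of Theorem A

The space $\mathcal C$ is a core, and $\mathcal E|_{\mathcal C}$ is a convex energy with $\|\cdot\|=N$. It is closable by (E1), since uniform convergence with supports in a fixed compact set implies convergence in $L^p(\mathfrak m)$.

If $p>1$, condition (a) holds. The two sufficient conditions for $p=1$ give (b) and (c). In each case Theorem D provides unique energy measures on $\mathcal C$.

For $a\ne0$, the family $f\mapsto|a|^{-p}\mu_{af}$ also consists of energy measures. Uniqueness gives $\mu_{af}=|a|^p\mu_f$. Thus $f\mapsto\mu_f(A)^{1/p}$ is the gauge of the symmetric convex set $\{f:\mu_f(A)\le1\}$, and so is a seminorm. In particular,
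$$\big|\mu_f(A)^{1/p}-\mu_g(A)^{1/p}\big|\le N(f-g).\tag{5.1}$$
If $f_n\in\mathcal C$ converge to $f$ in $\mathcal F$, then $\mu_{f_n}$ converges in total variation to a measure $\mu_f$ that does not depend on the sequence. Properties (M1) and (M3) pass to the limit. Every family satisfying (M1)–(M3) obeys (5.1), so uniqueness extends to $\mathcal F$.

Conversely, (M1)–(M3) imply $\mathcal E(|f|)=\mathcal E(f)$ on $\mathcal C$. The last assertion of A(2) is Example 1 in Section 7. ∎

We shall repeatedly use the following consequence of (E1) and (5.1).

**(∗)** If $(v_n)\subset\mathcal F$ is $N$-Cauchy and $v_n\to v$ in $L^p(\mathfrak m)$, then $v\in\mathcal F$, $v_n\to v$ in $\mathcal F$, and $\mu_{v_n}\to\mu_v$ in total variation.

### Proof of B(1)

Let $\|\xi\|_1$ be the $\ell^1$ norm on $\mathbb R^d$. By (M3), $\mu_{\xi\cdot u}\le\|\xi\|_1^p\,\nu$. For $\xi\in\mathbb Q^d$, choose Borel densities $W(x,\xi)$ of these measures.

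Outside one $\nu$-null set, $W(x,\cdot)$ is convex and absolutely $p$-homogeneous over $\mathbb Q$, and is bounded by $\|\cdot\|_1^p$. For rationals $a>W(x,\xi)^{1/p}$ and $b>W(x,\zeta)^{1/p}$, convexity gives $W(x,\frac{\xi+\zeta}{a+b})\le1$. So $W(x,\cdot)^{1/p}$ is subadditive, and it extends to a seminorm $|\cdot|_x\le\|\cdot\|_1$ on $\mathbb R^d$. Put $|\cdot|_x=0$ on the null set. By continuity,
$$d\mu_{\xi\cdot u}=|\xi|_x^p\,d\nu\qquad(\xi\in\mathbb R^d).$$

Let $\Phi_j$ be the piecewise affine interpolant of $\Phi$ on the standard (Kuhn) triangulation with vertices $2^{-j}\mathbb Z^d$. On bounded sets it is a finite linear combination of translates and dilates of the hat function
$$\big(1-\max(0,y_1,\dots,y_d)+\min(0,y_1,\dots,y_d)\big)^+.$$
Since $\Phi_j(0)=0$, (C2) gives $\Phi_j(u)\in\mathcal C$.

On each closed simplex $\sigma$ meeting $u(X)$, the gradient $\xi_\sigma$ of $\Phi_j$ satisfies $\|\xi_\sigma-\nabla\Phi\|_1\le\varepsilon_j$, where $\varepsilon_j\to0$. By (M2), $d\mu_{\Phi_j(u)}=|\xi_\sigma|_x^p\,d\nu$ on $u^{-1}(\sigma)$. The same argument on intersections of simplices gives
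$$\mathcal E(\Phi_j(u)-\Phi_l(u))\le(\varepsilon_j+\varepsilon_l)^p\,\nu(X).$$
Also $\Phi_j(u)\to\Phi(u)$ uniformly, with supports in a fixed compact set. Now apply (∗). ∎

In particular, $\mathcal C$ is an algebra. Taking $\Phi(y)=y_1y_2$ and using Minkowski's inequality, we get
$$\big|N(gw)-\|w\|_{L^p(\mu_g)}\big|\le\|g\|_\infty N(w)\qquad(g,w\in\mathcal C).\tag{5.2}$$

### Proof of B(2)

Say that a property holds *q.e.* if it holds outside a Borel set that is $\mu_g$-null for every $g\in\mathcal C$. By (5.1), such a set is $\mu_g$-null for every $g\in\mathcal F$.

**Lemma 5.** *If $v_i\in\mathcal C$ and $\sum_i\|v_i\|_{\mathcal F}<\infty$, then $\sum_i|v_i|<\infty$ q.e.*

*Proof.* Fix $g\in\mathcal C$. Put $Z=\{\sum_i|v_i|=\infty\}$ and $w_{n,l}=1\wedge\sum_{i=n}^l|v_i|$. By (M1)–(M3), $\|w_{n,l}\|_{\mathcal F}\le\sum_{i\ge n}\|v_i\|_{\mathcal F}$.

Pointwise, $\lim_n\lim_lw_{n,l}=1_Z$. So we can choose $w_n=w_{n,l(n)}$ with $w_n\to1_Z$ in $L^p(\mu_g)$, while $w_n\to0$ in $\mathcal F$. By (5.2), $(gw_n)$ is $N$-Cauchy. It tends to $0$ in $L^p(\mathfrak m)$, so $N(gw_n)\to0$ by (∗). Applying (5.2) again gives $\|w_n\|_{L^p(\mu_g)}\to0$. Hence $\mu_g(Z)=0$. ∎

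For $f\in\mathcal F$, choose $f_n\in\mathcal C$ with $\sum_n\|f_n-f\|_{\mathcal F}<\infty$, taking $f_n=f$ if $f\in\mathcal C$. Put $\tilde f=\lim_nf_n$ where a finite limit exists, and $\tilde f=0$ elsewhere. Then $\tilde f=f$ $\mathfrak m$-a.e., and $f_n\to\tilde f$ q.e. by Lemma 5.

First let $\varphi\in C^1(\mathbb R)$ have bounded derivative and $\varphi(0)=0$. By B(1), applied to $u=(f_n,f_l)$,
$$N(\varphi(f_n)-\varphi(f_l))\le\|\varphi'\|_\infty N(f_n-f_l)+\|\varphi'(f_n)-\varphi'(f_l)\|_{L^p(\mu_{f_l})}.$$
The right side tends to $0$, because $\mu_{f_l}\to\mu_f$ in total variation and $f_n\to\tilde f$ $\mu_f$-a.e. Also $\mu_{\varphi(f_n)}=|\varphi'(f_n)|^p\mu_{f_n}$ by B(1). Hence (∗) gives
$$\varphi(f_n)\to\varphi(f)\ \text{ in }\mathcal F,\qquad\mu_{\varphi(f)}=|\varphi'(\tilde f)|^p\mu_f.\tag{5.3}$$

Next suppose that uniformly bounded continuous functions $\psi_j$ converge to a Borel function $\psi$, both Lebesgue-a.e. and $\tilde f_*\mu_f$-a.e. Put $\varphi_j(s)=\int_0^s\psi_j$ and $\varphi(s)=\int_0^s\psi$. By (5.3), the sequence $\varphi_j(f)$ is $N$-Cauchy. It converges to $\varphi(f)$ in $L^p(\mathfrak m)$ by dominated convergence. Thus
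$$\varphi(f)\in\mathcal F,\qquad\mu_{\varphi(f)}=|\psi(\tilde f)|^p\mu_f.\tag{5.4}$$

For a nonempty compact Lebesgue-null set $K$, take $\psi_j=(1-j\operatorname{dist}(\cdot,K))^+$. Then $\psi=1_K$ and $\varphi=0$, so $\mu_f(\tilde f\in K)=0$. By inner regularity, $\tilde f_*\mu_f$ is absolutely continuous. For Lipschitz $\varphi$, we may therefore apply (5.4) to mollifications of $\varphi'$. ∎

### Proof of B(3)

Suppose $f=c$ $\mathfrak m$-a.e. on $U$, and take $f_n$ as above. For $k\in\mathcal C$ supported in $U$, put
$$z_n=k\,(\arctan f_n-\arctan c)\in\mathcal C.$$
The sequence $\arctan f_n$ converges in $\mathcal F$ by (5.3), and in $L^p(\mu_k)$ by Lemma 5. So $(z_n)$ is $N$-Cauchy by (5.2). It tends to $0$ in $L^p(\mathfrak m)$, hence in $\mathcal F$.

By Lemma 5, a subsequence tends to $0$ q.e. Thus $\tilde f=c$ q.e. on $\{k\ne0\}$. Countably many such sets cover $U$. By B(2), $\mu_f(U)\le\mu_f(\tilde f=c)=0$. ∎

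### Proof of B(4)

Apply the given inequality to the functions $f_n,g_n$ of Lemma 4. By (4.2) and (4.4), it holds for $f\mapsto\mu_f(k>0)$ on $\mathcal C$. It extends to all Borel sets by (C3), and to $\mathcal F$ by (5.1). ∎

### Proof of B(5)

Apply B(1) to $u=(f,g,h)$, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. Put
$$D_x(\xi;\zeta)=\lim_{t\downarrow0}\frac{|\xi+t\zeta|_x^p-|\xi|_x^p}{pt}.$$
For $\Phi,\Psi\in C^1(\mathbb R^3)$ vanishing at $0$, dominated convergence gives
$$\lim_{t\downarrow0}\frac{\mu_{\Phi(u)+t\Psi(u)}(A)-\mu_{\Phi(u)}(A)}{pt}=\int_AD_x(\nabla\Phi(u);\nabla\Psi(u))\,d\nu.\tag{5.5}$$

The functional $D_x(\mathbf e_1;\cdot)$ is sublinear, so $D_x(\mathbf e_1;\mathbf e_i)+D_x(\mathbf e_1;-\mathbf e_i)\ge0$. By the differentiability of $\mathcal E$, this sum has integral zero. A sublinear functional that is odd on a basis is linear. Hence $D_x(\mathbf e_1;\cdot)$ is linear for $\nu$-a.e. $x$. Homogeneity and $p>1$ then give
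$$D_x(a\mathbf e_1;\zeta)=\operatorname{sgn}(a)|a|^{p-1}D_x(\mathbf e_1;\zeta)\qquad(a\in\mathbb R).$$
Now (5.5) shows that $\mu_{f;g}$ exists as a signed measure, and gives (M6), and (M5) for $C^1$ functions.

Let $\varphi,\psi$ be piecewise $C^1$. The compositions belong to $\mathcal C$ by B(2). On a set where $f$ and $g$ each take values in one open piece, (M2) reduces (M5) to the $C^1$ case. On a level set of $f$ or of $g$, both sides vanish by (M2), homogeneity and $p>1$. This proves (M5).

Finally, the upper bound in (E5) gives $\mathcal E(f+tg)+\mathcal E(f-tg)-2\mathcal E(f)=o(t)$. For a convex function this implies differentiability. ∎

## 6. Proof of Corollary C

By [E, Definition 2.1], a regular local $p$-Dirichlet space over $(X,\mathfrak m)$ consists of a form satisfying (E1) and (E4), together with finite Borel measures $\Gamma_f$ satisfying (M1), (M3) and the following conditions.

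- **(i)** For $L$-Lipschitz $\varphi$ with $\varphi(0)=0$, we have $\varphi(f)\in\mathcal F$ and $\Gamma_{\varphi(f)}\le L^p\Gamma_f$.
- **(ii)** $\Gamma_f(U)=0$ if $f$ is a.e. constant on the open set $U$.
- **(iii)** If $f_i\to f$ in $L^p$ and $\sup_i\mathcal E(f_i)<\infty$, then $f\in\mathcal F$ and $\Gamma_f(A)\le\liminf_i\Gamma_{f_i}(A)$ for every Borel set $A$.

*Necessity.* Condition (i) gives (E2°), and (iii) gives lower semicontinuity. If $g$ is constant on an open set $U\supset\operatorname{supp}f$, then $\Gamma_g(U)=\Gamma_f(X\setminus U)=0$. Together with (M3), this gives (E3).

*Uniqueness.* Let $(\mu_f)$ be the family from Theorem A. For $f\in\mathcal C$, the function $f-P1_{(c-\varepsilon,c+\varepsilon)}$ is constant near $\{f=c\}$. Hence
$$\Gamma_f(f=c)\le\mathcal E(P1_{(c-\varepsilon,c+\varepsilon)})=\mu_f(0<|f-c|<\varepsilon)\to0.$$
By (M3), $\Gamma$ satisfies (M2). Thus $\Gamma=\mu$.

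*Sufficiency.* Theorem B gives (i) and (ii) for $\mu$. In (iii), lower semicontinuity gives $f\in\mathcal F$. We may assume $f,f_i\in\mathcal C$. Indeed, approximate $f$ by $f'\in\mathcal C$, approximate $f_i-f+f'$ within $1/i$ by elements of $\mathcal C$, and use (5.1).

With the notation of Lemma 4,
$$\mathcal E(T_nf\wedge k)\le\liminf_i\mathcal E(T_nf_i\wedge k)\le\liminf_i\mu_{f_i}(U)+\mu_k(S_n).$$
Letting $n\to\infty$ proves (iii) for $U=\{k>0\}$. By (C3), it follows for all open sets.

Now let $A$ be Borel, let $V\supset A$ be open, and put $M=\sup_iN(f_i)$. Apply the open-set case to $(1-t)f+tf_i\to f$, where $0<t<1$. Use convexity on $A$ and the triangle inequality on $V\setminus A$. This gives
$$\mu_f(A)\le(1-t)\mu_f(A)+t\liminf_i\mu_{f_i}(A)+\big(\mu_f(V\setminus A)^{1/p}+tM\big)^p.$$
By outer regularity, $\mu_f(A)\le\liminf_i\mu_{f_i}(A)+t^{p-1}M^p$. Let $t\downarrow0$. ∎

## 7. Sharpness

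**Example 1: (E1)–(E4) do not suffice for $p=1$.** Let $X=\mathbb R/\mathbb Z$ with Lebesgue measure. Let $\mathcal F$ consist of the functions whose distributional second derivative is a finite measure, and put $\mathcal E(f)=|f''|(X)$. Then $\mathcal C=\mathcal F$, and (E1), (E3) and (E4) are clear. The form is also lower semicontinuous on $L^1$.

We verify (E2) by the usual proof of Kato's inequality. Since $f''$ has total mass zero, $\mathcal E(f)=2(f'')^-(X)$. If $f$ is smooth and $\varphi$ is smooth and convex with $0\le\varphi'\le1$, then
$$(\varphi(f))''\ge\varphi'(f)f''\ge-(f'')^-.$$
So $\mathcal E(\varphi(f))\le\mathcal E(f)$. Mollification and lower semicontinuity give $f^+\in\mathcal F$ and $\mathcal E(f^+)\le\mathcal E(f)$ for all $f\in\mathcal F$. Since $f^+\wedge1=1-(1-f^+)^+$, (E2) follows.

For $f(x)=\sin2\pi x$, however, $\mathcal E(f)=8\pi$ and $\mathcal E(|f|)=16\pi$. So no family satisfies (M1)–(M3).

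**Example 2: closability cannot be omitted.** Let $\mathcal F=\mathcal C$ be the continuous, compactly supported, piecewise affine functions on $\mathbb R$. Put $\mathcal E(f)=|f'(0+)|^p$ with $p>1$. Conditions (E2)–(E5) and (a)–(c) all hold. But (T) fails for any $f\in\mathcal C_+$ equal to $x^+$ near $0$. So there are no energy measures.

**Example 3: removing (E5) enlarges the class of forms.** For $p>1$, the form
$$\mathcal E(f)=\int_{\mathbb R^2}(|\partial_1f|+|\partial_2f|)^p\,dx,\qquad\mathcal F=W^{1,p}(\mathbb R^2),$$
satisfies (E1)–(E4). If $f=x_1$ on a ball and $g\ne0$ is smooth and supported in that ball, then $t\mapsto\mathcal E(f+tg)$ is not differentiable at $0$. So (E5) fails.
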